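\documentclass[preprint,11pt]{elsarticle}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dl}{\frac{d\lambda}{\lambda}}
\newcommand{\hl}{\widehat{\lambda}}

\begin{document}

\begin{frontmatter}

\title{Self-normalized integral tests for arbitrary distributions and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kolmogorov--Petrovski--Erd\H{o}s--Feller test decides which boundaries a normalized random walk crosses infinitely often. For self-normalized sums of i.i.d.\ random variables, it has been available only in a part of the domain of attraction of the normal law. We prove an integral test that needs no moment, symmetry or regular variation assumption. It is expressed through the Lundberg exponent of $\lambda X-\lambda^2X^2/2$. The test is exact when this exponent is bounded. In general it is accurate to one unit in the squared boundary, and this unit cannot be reduced. It gives the constant in the self-normalized law of the iterated logarithm for every distribution, and an explicit test for stable tails. We also prove a Darling--Erd\H{o}s theorem in the whole domain of attraction of the normal law, with a necessary and sufficient condition for the classical centering.
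\end{abstract}

\begin{keyword}
Self-normalized sums; Integral test; Law of the iterated logarithm; Darling--Erd\H{o}s theorem; Conjugate measure; Student's statistic
\MSC Primary 60F15; 60G50; Secondary 60F05; 60G42
\end{keyword}

\end{frontmatter}

\section{Introduction}

Let $X,X_1,X_2,\dots$ be independent and identically distributed (i.i.d.) random variables, and put $S_n=X_1+\dots+X_n$. Suppose for the moment that $\E X=0$, $\E X^2=1$ and $\E X^2\ind_{\{|X|>x\}}=O(1/\ln\ln x)$. The integral test of Kolmogorov, Petrovski \cite{P35}, Erd\H{o}s \cite{E42} and Feller \cite{F46} says that, for every nondecreasing function $\phi\geq1$,
\begin{equation}\label{test}
\P\Big(\frac{S_n}{\sqrt n}\geq\phi(n)\ \textrm{i.o.}\Big)=0\ \textrm{or}\ 1
\quad\textrm{according as}\quad
\sum_{n}\frac{\phi(n)}{n}e^{-\phi^2(n)/2}<\infty\ \textrm{or}\ =\infty .
\end{equation}
Its distributional counterpart is the theorem of Darling and Erd\H{o}s \cite{DE56}. With $d_n^0=\ln\ln n+\frac12\ln\ln\ln n-\frac12\ln(4\pi)$, it reads
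\begin{equation}\label{DE}
\P\Big(\max_{k\leq n}\frac{S_k}{\sqrt k}\leq\sqrt{2(d_n^0+y)}\Big)\rightarrow\exp\{-e^{-y}\},\qquad y\in\mathbf{R}.
\end{equation}
Einmahl \cite{E89} showed that (\ref{DE}) holds if and only if the $O$ in the moment condition above can be replaced by $o$.

Self-normalization weakens these requirements. Write
\[
V_n^2=\sum_{i=1}^nX_i^2,\qquad W_n=S_n/V_n\quad(0/0=0),\qquad l(x)=\E X^2\ind_{\{|X|\leq x\}}.
\]
Griffin and Kuelbs \cite{GK89} proved that $\limsup W_n/\sqrt{2\ln\ln n}=1$ a.s.\ when $\E X=0$ and $l$ is slowly varying, that is, in the domain of attraction of the normal law. Shao \cite{S97} found the value of this upper limit in the domains of attraction of stable laws. Gin\'e and Mason \cite{GM98} showed that it is finite when $(W_n)$ is tight, and Jing, Shao and Zhou \cite{JSZ08} studied it in the centered Feller class. Recent results on the law of $W_n$ and of $\max_{k\leq n}S_k/V_n$ can be found in \cite{LLSSX26,LSSX26}.

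Much less is known at the precision of (\ref{test}) and (\ref{DE}). Griffin and Kuelbs \cite{GK91} proved (\ref{test}) for $W_n$ when $X$ is symmetric with finite variance, and Wang \cite{W99} removed the symmetry. Cs\"org\H{o}, Szyszkowicz and Wang \cite{CSW03} obtained both (\ref{test}) and (\ref{DE}) for $W_n$ in the domain of attraction of the normal law, under the additional condition $l(x^2)\leq Cl(x)$. For (\ref{DE}), Wang \cite{W04} relaxed this to $\ln l(x)=O((\ln x)^\beta)$ with $\beta<1/2$; see also the survey \cite{SW13}. Sasai, Miyabe and Takemura \cite{SMT19} proved the test for self-normalized martingales with suitably bounded increments.

To our knowledge, three questions have remained open. What replaces (\ref{test}) outside the domain of attraction of the normal law, even for a stable law? What is the constant in the law of the iterated logarithm for an arbitrary distribution? Can the growth conditions on $l$ be dropped?

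In this paper we answer these questions. Let $\kappa(\lambda)$ and $N(\lambda)$ be defined by
\[
\E\exp\Big\{\kappa(\lambda)\Big(\lambda X-\frac{\lambda^2X^2}{2}\Big)\Big\}=1,\quad\kappa(\lambda)>0,\qquad N(\lambda)=\frac1{\E\min\{\lambda^2X^2,1\}} .
\]
Apart from two trivial cases, these are defined for every distribution and all small $\lambda>0$. We show that, for slowly growing $\phi$, the series in (\ref{test}) has to be replaced by
\[
\int_{0}\sqrt{1+u(\lambda)}\,e^{-u(\lambda)}\dl,\qquad u(\lambda)=\frac12\kappa(\lambda)\phi^2(N(\lambda)).
\]
This yields the iterated logarithm constant of every distribution. In the domain of attraction of the normal law, the classical statements (\ref{test}) and (\ref{DE}) hold for $W_n$ when $\ln l(x)=O((\ln x)^\beta)$ for some $\beta<1$, but both fail in general. A Gumbel limit holds throughout that domain once the centering is corrected by means of $\kappa$.

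The method comes from self-normalized Cram\'er type moderate deviations. Fan, Grama, Liu and Shao \cite{FGLS19} and Fan and Shao \cite{FS23} treat martingales through the conjugate measure generated by $\lambda X_i-\lambda^2X_i^2/2$, a device that goes back to \cite{S97,JSW03}. The point of \cite{FS23} is that the conditional variance need not be almost surely close to a constant, since a tail bound for it is enough. We use the same exponential weights, and we likewise use only tail bounds for $V_n$.

We make two changes. First, we raise the weights to the power $\kappa(\lambda)$. This is Lundberg's choice in ruin theory, and its limiting form for stable tails appears in \cite{S97}. It removes the cumulant term, and with it all moment assumptions. Second, we integrate over $\lambda$, as in the method of mixtures of Robbins and Siegmund \cite{RS70}; see also \cite{PKL04,SMT19}. Since $\lambda X-\lambda^2X^2/2\leq1/2$, the mixture cannot jump far over the boundary, whatever the tails of $X$. The maximal inequality can therefore be reversed, and no normal approximation is needed.

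Section \ref{sec2} states the main results, and Section \ref{sec3} applies them to Student's statistic, to the normal domain and to stable tails. The integral test and its corollaries are proved in Sections \ref{sec4} and \ref{sec5}, the Darling--Erd\H{o}s theorem in Section \ref{sec6}, and the applications in Section \ref{sec7}.

The letter $c$ stands for a positive constant whose value may change at each occurrence. We write $x^+=\max\{x,0\}$, and $\int_0$ denotes an integral over a sufficiently small interval $(0,a]$.

\section{Main results}\label{sec2}

For $\lambda>0$, put
\[
\zeta(\lambda)=\lambda X-\frac12\lambda^2X^2\leq\frac12,\qquad L_n(\lambda)=\lambda S_n-\frac12\lambda^2V_n^2 .
\]
Thus $(L_n(\lambda))_{n\geq0}$ is a random walk with steps distributed as $\zeta(\lambda)$. We use the following conditions.
\begin{description}
\item[(A1)] $\P(X>0)>0$, and either $\E X^2=\infty$, or $\E X^2<\infty$ and $\E X\leq0$.
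\item[(A2)] $\phi:[1,\infty)\rightarrow[1,\infty)$ is nondecreasing, and $\phi^2(x\ln x)-\phi^2(x)\rightarrow0$ as $x\rightarrow\infty$.
\end{description}
Condition (A1) excludes only two trivial cases. If $X\leq0$ a.s., then $W_n\leq0$. If $\E X^2<\infty$ and $\E X>0$, then $W_n/\sqrt n\rightarrow\E X/\sqrt{\E X^2}$ a.s. Condition (A2) holds for constants, for the usual boundaries built from iterated logarithms, and for $\phi^2(x)=1+(\ln x)^\gamma$ with $0<\gamma<1$.

Assume (A1), and fix $\lambda_0\in(0,1]$ with $\P(0<X<2/\lambda_0)>0$. For $\lambda\leq\lambda_0$, the function $t\mapsto\E e^{t\zeta(\lambda)}$ is finite and convex on $[0,\infty)$ and tends to infinity. Its right derivative at $0$ is $\E\zeta(\lambda)\in[-\infty,0)$. Hence there is a unique $\kappa(\lambda)\in(0,\infty)$ such that
\begin{equation}\label{kappa}
\E e^{\kappa(\lambda)\zeta(\lambda)}=1,
\end{equation}
and, for $t\geq0$, we have $\E e^{t\zeta(\lambda)}\leq1$ exactly when $t\leq\kappa(\lambda)$. Recall that $N(\lambda)=1/\E\min\{\lambda^2X^2,1\}$, and define
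\[
f(u)=\sqrt{1+u}\,e^{-u},\qquad J(\phi)=\int_0^{\lambda_0}f\Big(\frac12\kappa(\lambda)\phi^2(N(\lambda))\Big)\dl .
\]
The first result is the integral test.

\begin{theorem}\label{th1}
Suppose that (A1) and (A2) hold. Then, almost surely,
\begin{align}
\limsup_{n\rightarrow\infty}\big((W_n^+)^2-\phi^2(n)\big)&\leq0\qquad\ \ \textrm{if } J(\phi)<\infty,\label{up}\\
\limsup_{n\rightarrow\infty}\big((W_n^+)^2-\phi^2(n)\big)&\geq-1\qquad\textrm{if } J(\phi)=\infty.\label{low}
\end{align}
If in addition $\limsup_{\lambda\rightarrow0}\kappa(\lambda)<\infty$, then these upper limits equal $-\infty$ and $+\infty$ respectively. In particular, in this case
\begin{equation}\label{exact}
\P\big(W_n\geq\phi(n)\ \textrm{i.o.}\big)=0\ \textrm{or}\ 1\quad\textrm{according as}\quad J(\phi)<\infty\ \textrm{or}\ J(\phi)=\infty .
\end{equation}
\end{theorem}

The lower tail of $W_n$ is covered by applying the theorem to $-X$.

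\begin{remark}\label{rem}
(a) The constant $-1$ in (\ref{low}) cannot be replaced by a larger one. So (\ref{exact}) does not extend to all laws with unbounded $\kappa$.

(b) The exponent $\kappa$ is bounded near $0$ for the laws of Sections \ref{sec32} and \ref{sec33}. It is also bounded for every symmetric law in the Feller class, that is, with $\limsup_{x\rightarrow\infty}x^2\P(|X|>x)/l(x)<\infty$.
\end{remark}

Theorem \ref{th1} gives the law of the iterated logarithm for every distribution.

\begin{corollary}\label{cor1}
Suppose that (A1) holds. Then, with $\inf\emptyset=\infty$,
\[
\limsup_{n\rightarrow\infty}\frac{W_n^+}{\sqrt{2\ln\ln n}}=\inf\Big\{a>0:\int_0\big(\ln N(\lambda)\big)^{-a^2\kappa(\lambda)}\dl<\infty\Big\}\quad a.s.
\]
Moreover, $\limsup W_n<\infty$ a.s.\ if and only if $\int_0e^{-a\kappa(\lambda)}\,d\lambda/\lambda<\infty$ for some $a>0$.
\end{corollary}

When $\kappa$ converges quickly enough on most scales, the test takes the classical form, and (A2) is not needed.
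\begin{description}
\item[(A3)] There are $\kappa_0,\alpha,C\in(0,\infty)$ and $\gamma\in(0,1)$ such that $\kappa(\lambda)\rightarrow\kappa_0$ and $\ln N(\lambda)\sim\alpha\ln(1/\lambda)$ as $\lambda\rightarrow0$, and the set
\[
B=\big\{s>\max\{1,\ln(1/\lambda_0)\}:|\kappa(e^{-s})-\kappa_0|>C/\ln s\big\}
\]
has Lebesgue measure $O(t^\gamma)$ in $[0,t]$.
\end{description}

\begin{corollary}\label{cor2}
Suppose that (A1) and (A3) hold. Then, for every nondecreasing $\phi\geq1$,
\begin{equation}\label{classical}
\P\big(W_n\geq\phi(n)\ \textrm{i.o.}\big)=0\ \textrm{or}\ 1\quad\textrm{according as}\quad\sum_n\frac{\phi(n)}ne^{-\kappa_0\phi^2(n)/2}<\infty\ \textrm{or}\ =\infty .
\end{equation}
\end{corollary}

We turn to the running maximum, under the following condition, which implies (A1).
\begin{description}
\item[(A4)] $\E X=0$, $\P(X\neq0)>0$, and $l$ is slowly varying at infinity.
\end{description}
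Under (A4) we have $\kappa(\lambda)\rightarrow1$ (Lemma \ref{dan}), and we take $\lambda_0$ so small that $3/4\leq\kappa\leq2$ on $(0,\lambda_0]$. For large $n$, let $\lambda_n$ solve $N(\lambda_n)=n$, and let $d_n$ be the unique solution in $(1,\infty)$ of
\[
\sqrt{\frac{d_n}{\pi}}\int_{\lambda_n}^{\lambda_0}e^{-d_n\kappa(\lambda)}\dl=1 .
\]

\begin{theorem}\label{th2}
Suppose that (A4) holds. Then $d_n\sim\ln\ln n$ and, for all $y\in\mathbf{R}$,
\begin{equation}\label{gumbel}
\P\Big(\max_{k\leq n}W_k\leq\sqrt{2(d_n+y)}\Big)\rightarrow\exp\{-e^{-y}\}.
\end{equation}
The limit (\ref{gumbel}) holds with the classical centering $d_n^0$ in place of $d_n$ if and only if
\begin{equation}\label{nsc}
\frac2{\ln n}\int_{\lambda_n}^{\lambda_0}e^{(1-\kappa(\lambda))d_n^0}\,\dl\rightarrow1 .
\end{equation}
\end{theorem}

\section{Applications}\label{sec3}

\subsection{Student's $t$-statistic}

Student's statistic of $X_1,\dots,X_n$ is $T_n=W_n\sqrt{(n-1)/(n-W_n^2)}$. It has the sign of $W_n$, and $T_n\geq W_n$ when $W_n\geq1$. Also $T_n^2-W_n^2\rightarrow0$ uniformly for $0\leq W_n\leq n^{1/5}$. Since (A2) implies $\phi^2(n)=o(\ln n)$, the upper limits in Theorem \ref{th1} do not change when $W_n$ is replaced by $T_n$. Hence Theorem \ref{th1} and Corollaries \ref{cor1} and \ref{cor2} hold for $T_n$. They determine the critical values for which a continuously monitored $t$-test rejects only finitely often.

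\subsection{The domain of attraction of the normal law}\label{sec32}

Put $\rho(x)=x^2\P(|X|>x)/l(x)$. Slow variation of $l$ is equivalent to $\rho(x)\rightarrow0$. Consider the following conditions.
\begin{description}
\item[(C1)] $\ln l(x)=O((\ln x)^\beta)$ for some $\beta\in(0,1)$.
\item[(C2)] $\rho(x)=O(1/\ln\ln x)$.
\end{description}

\begin{theorem}\label{th3}
Suppose that (A4) holds.
\begin{description}
\item[(i)] Under (C1) or (C2), the test (\ref{classical}) holds with $\kappa_0=1$ for every nondecreasing $\phi\geq1$.
\item[(ii)] Under (C1), or if $\rho(x)=o(1/\ln\ln x)$, the limit (\ref{gumbel}) holds with $d_n^0$ in place of $d_n$.
\item[(iii)] Let $X$ be symmetric, with $\rho(x)\geq(\ln\ln x)^{-\gamma}$ for some $\gamma\in(0,1)$ and all large $x$. Then the conclusions of (i) and (ii) both fail. In fact, almost surely $W_n<\sqrt{2\ln\ln n}$ for all large $n$.
\end{description}
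\end{theorem}

The condition $l(x^2)\leq Cl(x)$ forces $l$ to grow at most like a power of $\ln x$, so (i) and (ii) contain the results of \cite{CSW03,W04}. An example for (iii) is a symmetric law with
\[
\P(|X|>x)=x^{-2}\exp\big\{\ln x/\sqrt{\ln\ln x}\big\}\qquad\textrm{for large }x,
\]
for which $\rho(x)\sim\frac12(\ln\ln x)^{-1/2}$. Thus $\beta=1$ cannot be allowed in (C1). By (iii), the power of $\ln\ln x$ in (C2) cannot be lowered either.

\subsection{Stable tails}\label{sec33}

Let $0<\alpha<2$, $c_+>0$ and $c_-\geq0$. Assume that
\begin{equation}\label{stable}
x^\alpha\P(\pm X>x)=c_\pm+O(1/\ln\ln x),\qquad x\rightarrow\infty .
\end{equation}
Assume also that $\E X=0$ if $\alpha>1$, and that $X$ is symmetric if $\alpha=1$. For $t>0$, put
\[
g_t(y)=e^{t(y-y^2/2)}-1-ty\ind_{\{\alpha>1\}},\qquad F(t)=\alpha\int_0^\infty\frac{c_+g_t(y)+c_-g_t(-y)}{y^{1+\alpha}}\,dy .
\]

\begin{theorem}\label{th4}
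Under these assumptions, $F$ has a unique positive zero $\kappa_0$, and (\ref{classical}) holds for every nondecreasing $\phi\geq1$. In particular,
\[
\kappa_0(W_n^+)^2\geq2\ln\ln n+p\ln\ln\ln n\quad\textrm{i.o.}
\]
has probability one if $p\leq3$, and probability zero if $p>3$.
\end{theorem}

The leading term is the law of the iterated logarithm of Shao \cite{S97}.

\section{Proof of Theorem \ref{th1}}\label{sec4}

Put $\hl_n=S_n^+/V_n^2$. Then $\sup_{\lambda>0}L_n(\lambda)=\frac12(W_n^+)^2$. When $S_n>0$, we have $\hl_n=W_n/V_n$ and
\begin{equation}\label{parab}
L_n(r\hl_n)=\frac12W_n^2\big(1-(r-1)^2\big),\qquad r>0 .
\end{equation}
The function $N$ is continuous, tends to infinity at $0$, and satisfies
\begin{equation}\label{N}
N(\lambda)\leq N(\lambda/r)\leq r^2N(\lambda),\qquad r\geq1 .
\end{equation}
Iterating (A2) gives, for every $p>0$,
\begin{equation}\label{slow}
\phi^2(x\ln^px)-\phi^2(x/\ln^px)\rightarrow0\qquad\textrm{and}\qquad\phi^2(x)=o(\ln x).
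\end{equation}
Also $-1\leq(\ln f)'\leq-1/2$ on $[0,\infty)$, so $f$ is decreasing. We use Ville's inequality: a nonnegative supermartingale satisfies $\P(\sup_nM_n\geq a)\leq\E M_0/a$.

\begin{lemma}\label{basic}
Suppose that (A1) holds.
\begin{description}
\item[(a)] The function $\lambda\kappa(\lambda)$ is nondecreasing on $(0,\lambda_0]$.
\item[(b)] Almost surely, $\hl_n\rightarrow0$, and $L_n(\lambda)\rightarrow-\infty$ for all $\lambda>0$.
\item[(c)] Almost surely, $n/\ln^2n\leq N(1/V_n)\leq n\ln^2n$ for all large $n$.
\end{description}
\end{lemma}

\textbf{Proof.} (a) Let $\lambda'<\lambda$ and $p=\lambda'\kappa(\lambda')$. Then $\E e^{p(X-\lambda X^2/2)}\leq\E e^{p(X-\lambda'X^2/2)}=1$, so $p/\lambda\leq\kappa(\lambda)$.

(b) If $\E X^2=\infty$, then $\hl_n\leq\sqrt n/V_n\rightarrow0$. Otherwise $S_n/V_n^2\rightarrow\E X/\E X^2\leq0$. In both cases $V_n\rightarrow\infty$, and $L_n(\lambda)\leq\lambda V_n^2(\hl_n-\lambda/2)$.

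(c) The event $\{\lambda V_n\geq1\}$ equals $\{\sum_{i\leq n}\min\{\lambda^2X_i^2,1\}\geq1\}$. This sum has mean $n/N(\lambda)$ and variance at most $n/N(\lambda)$. For large $k$, choose $a_k$ and $b_k$ with $N(a_k)=k^{3/2}2^k$ and $N(b_k)=k^{-3/2}2^k$. The inequalities of Markov and Chebyshev give
\[
\P(a_kV_{2^{k+1}}\geq1)\leq2k^{-3/2},\qquad\P(b_kV_{2^k}<1)\leq k^{3/2}/(k^{3/2}-1)^2 .
\]
By the Borel--Cantelli lemma, $a_k<1/V_n\leq b_k$ for $2^k\leq n<2^{k+1}$ and all large $k$. This proves (c).\hfill$\Box$

\medskip
We next construct the mixing measure. Let $I_k=(2^{-k-1},2^{-k}]$, where $k$ is so large that $2^{-k}\leq\lambda_0$. Let $(h_k)$ be a nondecreasing positive sequence with $h_{k+1}/h_k\rightarrow1$. For $\lambda\in I_k$, define
\[
h(\lambda)=h_k,\qquad u(\lambda)=\kappa(\lambda)h_k,\qquad m_k=\inf_{I_k}u,\qquad\widetilde u(\lambda)=\min\{u(\lambda),2m_k\},
\]
and
\[
\mu(d\lambda)=\sqrt{1+m_k}\,\dl .
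\]
By Lemma \ref{basic}(a), $0<m_k<\infty$.

\begin{lemma}\label{equiv}
The integrals $\int_0f(u)\,d\lambda/\lambda$, $\int_0e^{-u}\,d\mu$ and $\int_0e^{-\widetilde u}\,d\mu$ converge or diverge together.
\end{lemma}

\textbf{Proof.} Since $m_k\leq\widetilde u\leq u$ and $\widetilde u\leq2m_k$ on $I_k$, we have
\[
e^{-u}\,d\mu\leq f(u)\dl\leq f(\widetilde u)\dl\leq\sqrt2\,e^{-\widetilde u}\,d\mu .
\]
Moreover,
\[
\int_{I_k}e^{-\widetilde u}\,d\mu\leq\int_{I_k}e^{-u}\,d\mu+\sqrt{1+m_k}\,e^{-2m_k}\leq\int_{I_k}e^{-u}\,d\mu+c\,e^{-3m_k/2}.
\]
Pick $\lambda'\in I_k$ with $u(\lambda')\leq1.1m_k$. For large $k$, we have $h_{k+1}\leq1.1h_k$. Lemma \ref{basic}(a) then gives $u\leq1.1^3m_k\leq3m_k/2$ on $[\lambda'/1.1,\lambda']\subset I_k\cup I_{k+1}$. Hence $e^{-3m_k/2}\leq c\int_{I_k\cup I_{k+1}}e^{-u}\,d\mu$. Summing over $k$ proves the lemma.\hfill$\Box$

\medskip
The following deterministic estimate allows us to reverse Ville's inequality.

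\begin{lemma}\label{det}
Let $L(\lambda)=\lambda S-\lambda^2V^2/2$, where $S\in\mathbf{R}$ and $V>0$, or $S=V=0$.
\begin{description}
\item[(a)] If $\lambda^*$ maximizes $L$ on a compact interval $I\subset(0,\infty)$, then
\[
L(r\lambda^*)\leq L(\lambda^*)\big(1-(r-1)^2\big)\qquad\textrm{whenever }r\lambda^*\in I .
\]
\item[(b)] Let $\Lambda=(2^{-K'},2^{-K}]$ with integers $K<K'$ and $2^{-K}\leq\lambda_0$. If $L\leq h$ on $\Lambda$, then
\[
\int_\Lambda e^{\kappa(L-h)}\,d\mu\leq c+e\int_\Lambda e^{-u}\,d\mu,
\]
where $c$ is an absolute constant.
\end{description}
\end{lemma}

\textbf{Proof.} Part (a) follows from the identity
\[
L(r\lambda^*)=L(\lambda^*)(2r-r^2)+\lambda^*L'(\lambda^*)\,r(r-1),
\]
because $L'(\lambda^*)(r-1)\leq0$ at a maximum.

For (b), first apply (a) to the closure of a block $I_k\subset\Lambda$. There $1/2\leq r\leq2$ and $L(\lambda^*)\leq h_k$, so $\kappa(L-h)\leq-m_k(r-1)^2$. Thus
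\begin{equation}\label{oneblock}
\int_{I_k}e^{\kappa(L-h)}\,d\mu\leq2\sqrt{1+m_k}\int_{-1}^1e^{-m_kz^2}\,dz\leq c .
\end{equation}
If $S\leq0$, then $L\leq0$ and (b) is clear. Otherwise put $\bar\lambda=\min\{S/V^2,2^{-K}\}$, and let $I_j$ be the block containing $\bar\lambda$. Use (\ref{oneblock}) for the blocks of $\Lambda$ with $j-1\leq k\leq j+2$.

If $I_k\subset\Lambda$ and $k\leq j-2$, then $\bar\lambda=S/V^2$ and $\lambda\geq2\bar\lambda$ on $I_k$. So $L\leq0$ there, and the integrand is at most $e^{-u}$.

If $I_k\subset\Lambda$ and $k\geq j+3$, then also $I_j\subset\Lambda$. Since $L(\bar\lambda)\geq\bar\lambda S/2$, we have on $I_k$
\[
L(\lambda)\leq\lambda S\leq\frac{2\lambda}{\bar\lambda}L(\bar\lambda)\leq\epsilon_kh_k,\qquad\epsilon_k=2^{j+2-k}\leq\frac12 .
\]
The integrand is therefore at most $e^{-(1-\epsilon_k)u}$. Where $\epsilon_ku\leq1$, this is at most $e\cdot e^{-u}$. Where $\epsilon_ku>1$, we have
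\[
\sqrt{1+m_k}\,e^{-(1-\epsilon_k)u}\leq\sqrt{1+u}\,e^{-u/2}\leq c/u\leq c\,\epsilon_k .
\]
As $\sum_{k\geq j+3}\epsilon_k=1$, part (b) follows.\hfill$\Box$

\medskip
\textbf{Proof of (\ref{up}).} Take $h_k=\frac12\phi^2(N(2^{-k-1}))$. By (\ref{N}) and (\ref{slow}), $h_{k+1}/h_k\rightarrow1$. Since $h(\lambda)\geq\frac12\phi^2(N(\lambda))$ and $J(\phi)<\infty$, Lemma \ref{equiv} gives $\int_0e^{-\widetilde u}\,d\mu<\infty$. As $0\leq\widetilde u/h\leq\kappa$,
\[
M_n=\int_{(0,2^{-K}]}\exp\Big\{\widetilde u(\lambda)\Big(\frac{L_n(\lambda)}{h(\lambda)}-1\Big)\Big\}\,\mu(d\lambda)
\]
is a nonnegative supermartingale, and $M_0\rightarrow0$ as $K\rightarrow\infty$.

Suppose that $\hl_n\in I_k$ for some $k\geq K$ and that $W_n^2\geq2h_k$. One of the intervals $[\frac34\hl_n,\hl_n]$ and $[\hl_n,\frac54\hl_n]$ lies in $I_k$. Integrating over it and using (\ref{parab}), we obtain
\[
M_n\geq\frac45\sqrt{1+m_k}\int_0^{1/4}e^{-2m_kz^2}\,dz\geq c .
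\]
By Ville's inequality, the probability that this happens for some $n$ is at most $M_0/c$. Hence, almost surely, there is $K$ such that $W_n^2<2h(\hl_n)$ whenever $0<\hl_n\leq2^{-K}$.

Let $n$ be large. If $W_n<1$, then $(W_n^+)^2\leq\phi^2(n)$. If $W_n\geq1$, then $1/V_n\leq\hl_n\leq2^{-K}$ by Lemma \ref{basic}(b). So (\ref{N}), Lemma \ref{basic}(c) and (\ref{slow}) give
\[
W_n^2<2h(\hl_n)\leq\phi^2\big(N(1/(2V_n))\big)\leq\phi^2(4n\ln^2n)=\phi^2(n)+o(1).
\]
This proves (\ref{up}).\hfill$\Box$

\medskip
\textbf{Proof of (\ref{low}).} The claim is trivial if $\phi\equiv1$, so assume that $\lim\phi>1$. Take $h_k=\frac12\phi^2(N(2^{-k}))$. Again $h_{k+1}/h_k\rightarrow1$, and $h_k-\frac12$ is positive and bounded away from zero for large $k$. Since $h(\lambda)\leq\frac12\phi^2(N(\lambda))$ and $J(\phi)=\infty$, Lemma \ref{equiv} gives $\int_0e^{-u}\,d\mu=\infty$.

Let $\Lambda=(2^{-K'},2^{-K}]$ with $K$ large, and put
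\[
M_n=\int_\Lambda e^{\kappa(L_n-h)}\,d\mu,\qquad\tau=\inf\Big\{n:L_n(\lambda)>h(\lambda)-\frac12\textrm{ for some }\lambda\in\Lambda\Big\}.
\]
By (\ref{kappa}), $(M_n)$ is a martingale. We have $\tau\geq1$, and the steps of $L_n(\lambda)$ are at most $1/2$. Therefore $L_{n\wedge\tau}\leq h$ on $\Lambda$, and Lemma \ref{det}(b) gives $M_{n\wedge\tau}\leq c+eM_0$. On $\{\tau=\infty\}$, Lemma \ref{basic}(b) and dominated convergence give $M_n\rightarrow0$ a.s. Hence
\[
M_0=\E\big[M_\tau;\tau<\infty\big]\leq(c+eM_0)\,\P(\tau<\infty).
\]
As $K'\rightarrow\infty$, we have $M_0\rightarrow\infty$. So the event that $L_n(\lambda)>h(\lambda)-\frac12$ for some $n$ and some $\lambda\leq2^{-K}$ has probability at least $1/e$. These events decrease in $K$.

With probability at least $1/e$, there is thus a sequence of pairs $(n,\lambda)$ with $\lambda\rightarrow0$ and
\begin{equation}\label{pairs}
W_n^2\geq2L_n(\lambda)>2h(\lambda)-1\geq c>0 .
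\end{equation}
Along this sequence $n\rightarrow\infty$, because $L_n(\lambda)\rightarrow0$ as $\lambda\rightarrow0$ for each fixed $n$.

Consider such a pair, with $\lambda\in I_k$, and suppose that $W_n\leq\phi(n)$. Since $L_n(\lambda)>0$, we have $W_n>0$ and $2^{-k}<2\lambda<4\hl_n\leq4\phi(n)/V_n$. For large $n$, it follows from (\ref{N}), Lemma \ref{basic}(c) and (\ref{slow}) that
\[
N(2^{-k})\geq\frac{N(1/V_n)}{16\phi^2(n)}\geq\frac n{\ln^3n},\qquad\textrm{so}\qquad2h(\lambda)\geq\phi^2(n)-o(1).
\]
By (\ref{pairs}), $(W_n^+)^2\geq\phi^2(n)-1-o(1)$. This also holds if $W_n>\phi(n)$. Hence (\ref{low}) holds with positive probability, and by the Hewitt--Savage law it holds almost surely.\hfill$\Box$

\medskip
\textbf{Proof of the last assertion.} Let $\kappa$ be bounded near $0$. Since $|(\ln f)'|\leq1$, a bounded change of $\phi^2$ does not affect the convergence of $J(\phi)$. If $J(\phi)<\infty$, then necessarily $\phi\rightarrow\infty$, and we apply (\ref{up}) to $\max\{\phi^2-a,1\}$. If $J(\phi)=\infty$, we apply (\ref{low}) to $\phi^2+a$. Letting $a\rightarrow\infty$ finishes the proof.\hfill$\Box$

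\section{Proofs of Remark \ref{rem} and Corollaries \ref{cor1} and \ref{cor2}}\label{sec5}

\textbf{Proof of Remark \ref{rem}.} (a) Let $\P(X>x)=\exp\{-(\ln x)^\beta\}$ for $x\geq1$, with $0<\beta<1/2$. Pruitt \cite{P87} proved that the summand of maximal modulus divided by $S_n$ tends to $1$ a.s.\ if and only if
\[
\sum_k\P\big(2^k<|X|\leq2^{k+1}\,\big|\,|X|>2^k\big)^2<\infty .
\]
Here the terms are of order $k^{2\beta-2}$. Since $\max_{i\leq n}X_i\leq V_n\leq S_n$, we get $W_n\rightarrow1$ a.s.

On the other hand, $\zeta(\lambda)=\frac12(1-(\lambda X-1)^2)\geq0$ when $\lambda X\leq2$. For $0<\eta<1$ and small $\lambda=e^{-s}$, equation (\ref{kappa}) therefore gives
\[
e^{\kappa(\lambda)(1-\eta^2)/2}\leq1+\frac{\P(\lambda X>2)}{\P(|\lambda X-1|\leq\eta)}\leq c\,s^{1-\beta},
\]
with $c$ depending on $\eta$ and $\beta$. Hence $J(\phi)=\infty$ for every constant $\phi$ with $1\leq\phi^2<1/(1-\beta)$. The upper limit in (\ref{low}) then equals $1-\phi^2$, which can be made arbitrarily close to $-1$.

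(b) The function $v\mapsto\ln\cosh\sqrt v$ is concave, so $\ln\cosh(ty)\geq y^2(t-\ln2)$ for $|y|\leq1$ and $t>0$. For symmetric $X$, it follows that
\[
0=\E\big[\cosh(\kappa\lambda X)e^{-\kappa\lambda^2X^2/2}-1\big]\geq\Big(\frac\kappa2-\ln2\Big)\lambda^2l(1/\lambda)-\P(|X|>1/\lambda),
\]
where $\kappa=\kappa(\lambda)$. Thus $\kappa(\lambda)\leq2\ln2+2\rho(1/\lambda)$. The laws of Sections \ref{sec32} and \ref{sec33} are treated in Lemma \ref{dan} and Section \ref{sec7}.\hfill$\Box$

\medskip
\textbf{Proof of Corollary \ref{cor1}.} For every $\eta\in(0,1)$, there is $c$ with $e^{-u}\leq f(u)\leq ce^{-(1-\eta)u}$ for all $u\geq0$. Apply Theorem \ref{th1} to boundaries that equal $a\sqrt{2\ln\ln x}$ for large $x$, with $a$ above or below the stated infimum. For the second assertion, apply it to constant boundaries.\hfill$\Box$

\medskip
\textbf{Proof of Corollary \ref{cor2}.} Put $g(s)=f(\frac12\kappa_0\phi^2(e^s))$. This function is nonincreasing, and the series in (\ref{classical}) converges if and only if $\int^\infty g(s)\,ds<\infty$. Its convergence is unchanged when $\phi(x)$ is replaced by $\phi(x^p)$ with $p>0$.

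Suppose first that $\phi$ satisfies (A2) and $\phi^2(x)=O(\ln\ln x)$. Write $\lambda=e^{-s}$. For large $s\notin B$, the quantity $|\kappa(\lambda)-\kappa_0|\phi^2(N(\lambda))$ is bounded. So the integrand of $J(\phi)$, with respect to $ds$, lies between constant multiples of $g(2\alpha s)$ and $g(\alpha s/2)$.

For large $k$, the set $B$ fills at most half of $[2^k,2^{k+1}]$. Hence $\int^\infty g=\infty$ implies $J(\phi)=\infty$. If $\int^\infty g<\infty$, then $g(s)=O(1/s)$. Since $\kappa\rightarrow\kappa_0$, the integrand is then at most $s^{-1+o(1)}$ for all large $s$. Its integral over $B$ is finite by (A3), so $J(\phi)<\infty$. Now (\ref{exact}) gives the result.

Let $\phi$ be general, and let $\bar\phi\geq1$ be nondecreasing with $\bar\phi^2(x)=4\kappa_0^{-1}\ln\ln x$ for large $x$. The series for $\bar\phi$ converges, so $W_n<\bar\phi(n)$ eventually a.s. Replacing $\phi$ by $\min\{\phi,\bar\phi\}$ therefore changes neither the probability in (\ref{classical}) nor the convergence of the series. We may thus assume $\phi\leq\bar\phi$. Put
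\[
\phi_+^2(x)=\int_1^2\phi^2(x^r)\,dr,\qquad\phi_-(x)=\phi_+(\sqrt x).
\]
Then $\phi(\sqrt x)\leq\phi_-(x)\leq\phi(x)\leq\phi_+(x)\leq\phi(x^2)$. The function $\phi_+^2(e^s)=s^{-1}\int_s^{2s}\phi^2(e^r)\,dr$ is locally Lipschitz with derivative $O(s^{-1}\ln s)$, so $\phi_\pm$ satisfy (A2). Apply the first part to $\phi_-$ if the series converges, and to $\phi_+$ if it diverges.\hfill$\Box$

\section{Proof of Theorem \ref{th2}}\label{sec6}

In this section (A4) is in force. For $s\in\mathbf{R}$ and $\lambda=e^{-s}$, put
\[
\delta(s)=N(\lambda)\P(|\lambda X|>1)\in[0,1],\qquad\varepsilon(s)=N(\lambda)\E\min\{|\lambda X|^3,|\lambda X|\},
\]
and $H(s)=\E\min\{X^2,e^{2s}\}=e^{2s}/N(\lambda)$. Then
\begin{equation}\label{H}
(\ln H)'=2\delta\ \textrm{a.e.},\qquad\delta(s)=\frac{\rho(e^s)}{1+\rho(e^s)}\rightarrow0,\qquad H(s)\sim l(e^s),\qquad\ln N(\lambda)\sim2s .
\end{equation}

\begin{lemma}\label{dan}
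(a) For large $s$,
\begin{equation}\label{conv}
\varepsilon(s)\leq3\int_{-\infty}^\infty\delta(s+r)e^{-|r|/2}\,dr .
\end{equation}
In particular, $\varepsilon(s)\rightarrow0$.

(b) Uniformly for $1/2\leq t\leq2$,
\begin{equation}\label{expan}
N(\lambda)\big(\E e^{t\zeta(\lambda)}-1\big)=\frac12t(t-1)+O(\varepsilon(s)).
\end{equation}
Consequently $\kappa(\lambda)=1+O(\varepsilon(s))$.

(c) If $b\rightarrow0$ and $k=\lfloor N(b)\rfloor$, then $bV_k\rightarrow1$ in probability, and $b\max_{i\leq k}|S_i|$ is bounded in probability.
\end{lemma}

\textbf{Proof.} (a) Integration by parts gives
\[
\varepsilon(s)=\int_{-\infty}^\infty\big(3e^r\ind_{\{r<0\}}+e^{-r}\ind_{\{r>0\}}\big)\frac{H(s+r)}{H(s)}\,\delta(s+r)\,dr .
\]
The ratio is at most $1$ for $r<0$. By (\ref{H}), it is at most $e^{r/2}$ for $r>0$ and large $s$.

(b) Uniformly for $1/2\leq t\leq2$ and $y\in\mathbf{R}$,
\[
e^{t(y-y^2/2)}-1-ty=\frac12t(t-1)\min\{y^2,1\}+O\big(\min\{|y|^3,|y|\}\big).
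\]
Take $y=\lambda X$ and use $\E X=0$. For a large constant $c$, the right side of (\ref{expan}) has opposite signs at $t=1\pm c\,\varepsilon(s)$.

(c) Let $Y_i=bX_i\ind_{\{|bX_i|\leq1\}}$. By (a) and $\E X=0$, the quantities $k\P(|bX|>1)$, $k|\E Y_1|$ and $k\E Y_1^4$ tend to $0$, while $k\E Y_1^2\rightarrow1$. The inequalities of Chebyshev and Kolmogorov give (c).\hfill$\Box$

\medskip
From now on $h\geq16$ is a number. For $\Lambda=(b,a]$ with $0<b<a\leq\lambda_0/2$, put $\Lambda^+=(b/2,2a]$. For an interval $\Lambda\subset(0,\lambda_0]$, define
\[
\nu(\Lambda,h)=\sqrt{\frac h\pi}\int_\Lambda e^{-h\kappa(\lambda)}\dl,\qquad A(\Lambda,h)=\big\{L_k(\lambda)>h\textrm{ for some }k\geq1,\ \lambda\in\Lambda\big\}.
\]

\begin{lemma}\label{sharp}
We have $\P(A(\Lambda,h))\leq c\,\nu(\Lambda^+,h)$. If $a\rightarrow0$ and $h\rightarrow\infty$ in such a way that $\nu(\Lambda,h)$ and $\nu(\Lambda^+,h)$ tend to the same finite limit $\nu$, then
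\[
\frac\nu{1+e^6\nu}\leq\liminf\P(A(\Lambda,h))\leq\limsup\P(A(\Lambda,h))\leq\nu .
\]
\end{lemma}

\textbf{Proof.} Consider the martingale
\[
M_k(\Lambda)=\sqrt{\frac h\pi}\int_\Lambda e^{\kappa(L_k-h)}\dl,\qquad M_0(\Lambda)=\nu(\Lambda,h).
\]
Suppose that $L_k(\lambda')>y>0$ with $\lambda'\in\Lambda$. There are two possibilities.
\begin{description}
\item[(I)] $|\hl_k/\lambda'-1|\geq1/4$. By concavity, $L_k>y$ on $[\frac34\lambda',\lambda']$ or on $[\lambda',\frac54\lambda']$.
\item[(II)] $|\hl_k/\lambda'-1|<1/4$. By (\ref{parab}), $L_k(r\hl_k)\geq y(1-(r-1)^2)$ for $|r-1|\leq1/4$.
\end{description}
All these points lie in $(\lambda'/2,2\lambda')\subset\Lambda^+$. Take $y=h$ and put $\bar\kappa=\sup_{\Lambda^+}\kappa$. In the two cases, $M_k(\Lambda^+)$ is respectively at least
\[
\sqrt{\frac h\pi}\ln\frac54\qquad\textrm{and}\qquad\sqrt{\frac h\pi}\int_{3/4}^{5/4}e^{-\bar\kappa h(r-1)^2}\frac{dr}r .
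\]
Both quantities are bounded away from zero, and both are at least $1-o(1)$ as $a\rightarrow0$ and $h\rightarrow\infty$. Ville's inequality gives the two upper bounds.

For the lower bound, let $\tau=\inf\{k:\sup_\Lambda L_k>h\}$ and $0<\eta\leq1/2$. Suppose that $\sup_\Lambda L_k\leq h+\eta$, and let $\lambda^*$ maximize $L_k$ on the closure of $\Lambda$. Lemma \ref{det}(a) gives $L_k(r\lambda^*)\leq(h+\eta)(2r-r^2)^+$ on $\Lambda$; this is trivially true if $L_k(\lambda^*)\leq0$. Hence $L_k\leq3$ when $r\leq1/h$ or $r\geq2$, and $L_k-h\leq\eta-h(r-1)^2$ otherwise. Therefore
\[
M_k(\Lambda)\leq e^6\nu(\Lambda,h)+e^{2\eta}\sqrt{\frac h\pi}\int_{1/h}^2e^{-h(r-1)^2\inf_\Lambda\kappa}\,\frac{dr}r=e^6\nu+e^{2\eta}+o(1).
\]
With $\eta=1/2$, this bounds $M_{k\wedge\tau}(\Lambda)$. As in the proof of (\ref{low}), we get $\nu(\Lambda,h)=\E[M_\tau(\Lambda);\tau<\infty]$. Writing $O_\eta=\{\tau<\infty,\ \sup_\Lambda L_\tau>h+\eta\}$, we obtain
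\[
\nu(\Lambda,h)\leq\big(e^6\nu+e^{2\eta}+o(1)\big)\P(A(\Lambda,h))+c(1+\nu)\P(O_\eta).
\]
It remains to show that $\P(O_\eta)\rightarrow0$ for each fixed $\eta$; we then let $\eta\rightarrow0$.

On $O_\eta$, there is $\lambda'\in\Lambda$ with $L_{\tau-1}(\lambda')>h-\frac12$ and $\lambda'X_\tau>\eta$. By (I) and (II), $L_{\tau-1}\geq h-2$ on a subset of $(\lambda'/2,2\lambda')$ whose $d\lambda/\lambda$-measure is at least $c/\sqrt h$. Hence
\begin{equation}\label{over}
\P(O_\eta)\leq c\sqrt h\int_{\Lambda^+}\P(\lambda X>\eta/2)\sum_{k\geq0}\P(L_k(\lambda)\geq h-2)\dl .
\end{equation}
The walk $L_k(\lambda)$ enters $[h-2,\infty)$ with probability at most $e^{-\kappa(\lambda)(h-2)}$, and it does so at a point not above $h-3/2$. By the strong Markov property and (\ref{expan}) with $t=1/2$, the sum in (\ref{over}) is, for small $\lambda$, at most
\[
e^{-\kappa(\lambda)(h-2)}\sum_{j\geq0}\P\Big(L_j(\lambda)\geq-\frac12\Big)\leq c\,e^{-h\kappa(\lambda)}\sum_{j\geq0}\big(\E e^{\zeta(\lambda)/2}\big)^j\leq c\,e^{-h\kappa(\lambda)}N(\lambda).
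\]
Finally, $N(\lambda)\P(\lambda X>\eta/2)\leq(2/\eta)^3\varepsilon(s)\rightarrow0$. So $\P(O_\eta)=o(1)\nu(\Lambda^+,h)\rightarrow0$.\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{th2}.} Put $\nu_n(x)=\nu((\lambda_n,\lambda_0],x)$, a strictly decreasing function of $x\geq1$. By (\ref{H}), $\ln(1/\lambda_n)\sim\frac12\ln n$. Since $\kappa\rightarrow1$, the quantity $\nu_n(p\ln\ln n)$ tends to $\infty$ for $0<p<1$ and to $0$ for $p>1$. Hence $d_n\sim\ln\ln n$.

Put $D=\exp\{(\ln n)^{1/3}\}$. Because $\kappa\geq3/4$, every interval $\Lambda\subset(0,\lambda_0]$ of $d\lambda/\lambda$-measure $O(\ln D)$ satisfies
\begin{equation}\label{negl}
\nu(\Lambda,d_n+O(1))\rightarrow0 .
\end{equation}
Since $\kappa\rightarrow1$ uniformly on $(0,1/D]$, it follows that $\nu_n(d_n+y)\rightarrow e^{-y}$ for every $y$.

Fix $y$ and a large integer $q$, and put $h=d_n+y$. Choose $1/D=b_0>b_1>\dots>b_q=\lambda_n$ so that the numbers $\nu((b_j,b_{j-1}],h)$ are equal. For $1\leq j\leq q$, put $\Lambda_j=(b_jD,b_{j-1}/D]$. By (\ref{negl}), these intervals are nonempty for large $n$. Moreover, for each fixed $w$, both $\nu(\Lambda_j,h+w)$ and $\nu(\Lambda_j^+,h+w)$ tend to $e^{-y-w}/q$.

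Put $n_j=\lfloor N(b_j)\rfloor$, so that $n_q=n$. Lemma \ref{dan}(c) gives
\begin{equation}\label{early}
\max_{k\leq n_{j-1}}\sup_{\lambda\in\Lambda_j}|L_k(\lambda)|\rightarrow0\quad\textrm{in probability}.
\end{equation}
If $L_k(\lambda)>0$ for some $k\geq n_j$ and $\lambda\in\Lambda_j$, then $\hl_k>b_jD/2$, and hence $L_k(b_j)\geq b_j^2V_{n_j}^2(D-1)/2$. This lower bound tends to infinity in probability, whereas $\P(\sup_kL_k(b_j)\geq x)\leq e^{-3x/4}$ for $x>0$. Thus
\begin{equation}\label{late}
\P\big(L_k(\lambda)>0\textrm{ for some }k\geq n_j,\ \lambda\in\Lambda_j\big)\rightarrow0 .
\end{equation}

Let $B_j(w)$ be the event that $L_k(\lambda)-L_{n_{j-1}}(\lambda)>h+w$ for some $n_{j-1}<k\leq n_j$ and $\lambda\in\Lambda_j$. The events $B_1(w),\dots,B_q(w)$ are independent. Fix $\eta>0$. By (\ref{early}) and (\ref{late}), outside an event of vanishing probability,
\[
A(\Lambda_j,h+2\eta)\subset B_j(\eta)\subset A(\Lambda_j,h)\subset B_j(-\eta)\subset A(\Lambda_j,h-2\eta).
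\]
Let $p_n$ be the probability that none of the events $A(\Lambda_j,h)$ occurs. Applying Lemma \ref{sharp} and letting $\eta\rightarrow0$, we get
\begin{equation}\label{poisson}
\Big(1-\frac{e^{-y}}q\Big)^q\leq\liminf p_n\leq\limsup p_n\leq\Big(1-\frac{e^{-y}}{q+e^{6-y}}\Big)^q .
\end{equation}

We claim that $\P(\max_{k\leq n}W_k\leq\sqrt{2h})-p_n\rightarrow0$. If $A(\Lambda_j,h)$ occurs, then by (\ref{late}) it occurs at a time $k\leq n$, outside an event of vanishing probability. At that time $W_k>\sqrt{2h}$.

Conversely, suppose that $W_k>\sqrt{2h}$ for some $k\leq n$. Then $L_k(\hl_k)>h$ and $\hl_k\geq\sqrt{2h}/V_n$. By Lemma \ref{dan}(c), the last bound exceeds $\lambda_n$ with probability tending to one. Almost surely, $\hl_k>\lambda_0/2$ for only finitely many $k$, while $h\rightarrow\infty$; so this case has vanishing probability. The set $(\lambda_n,\lambda_0/2]\setminus\bigcup_j\Lambda_j$ consists of $q+1$ intervals of $d\lambda/\lambda$-measure $O(\ln D)$. By (\ref{negl}) and the first bound of Lemma \ref{sharp}, the case where $\hl_k$ lies in this set also has vanishing probability. In the remaining case some $A(\Lambda_j,h)$ occurs, and the claim follows. Letting $q\rightarrow\infty$ in (\ref{poisson}) proves (\ref{gumbel}).

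By (\ref{gumbel}), the centering $d_n^0$ can be used if and only if $d_n-d_n^0\rightarrow0$. Since $\nu_n$ is decreasing and $\nu_n(d_n+y)\rightarrow e^{-y}$, this is equivalent to $\nu_n(d_n^0)\rightarrow1$. As $\sqrt{d_n^0/\pi}\,e^{-d_n^0}\sim2/\ln n$, this is condition (\ref{nsc}).\hfill$\Box$

\section{Proofs of Theorems \ref{th3} and \ref{th4}}\label{sec7}

\textbf{Proof of Theorem \ref{th3}.} We keep the notation of Section \ref{sec6}, with $\lambda=e^{-s}$.

(i) Under (C2), (\ref{H}) and Lemma \ref{dan} give $\kappa(\lambda)=1+O(1/\ln s)$. Under (C1), (\ref{H}) gives $\int_0^t\delta(s)\,ds=O(t^\beta)$. Since $0\leq\delta\leq1$, we have $\int_0^t\delta(s+r)\,ds\leq|r|+\int_0^t\delta(s)\,ds$. Lemma \ref{dan} then yields
\[
\int_{\ln(1/\lambda_0)}^t|\kappa(e^{-s})-1|\,ds=O(t^\beta).
\]
By Markov's inequality, the set where $|\kappa(e^{-s})-1|>(\ln s)^{-2}$ has measure $O(t^\beta\ln^2t)$ in $[0,t]$. In both cases (A3) holds with $\kappa_0=1$ and $\alpha=2$, and Corollary \ref{cor2} applies.

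(ii) Put $t_n=\ln(1/\lambda_n)\sim\frac12\ln n$, so that $d_n^0\sim\ln t_n$. If $\rho(x)=o(1/\ln\ln x)$, then Lemma \ref{dan} gives $\kappa(\lambda)=1+o(1/\ln s)$. Combine this, or the estimate just proved under (C1), with the removal of $s\leq\sqrt{t_n}$. In both cases there is $\gamma<1$ such that $(1-\kappa(e^{-s}))d_n^0\rightarrow0$ uniformly for $s\leq t_n$ outside a set of measure $O(t_n^\gamma)$.

On the exceptional set, the integrand in (\ref{nsc}) is at most $t_n^{(1-\gamma)/2}$ once $s$ exceeds a fixed constant, because $\kappa\rightarrow1$. On the remaining bounded range, it is at most $t_n^{1/4+o(1)}$. The exceptional set thus contributes $o(t_n)$, and (\ref{nsc}) holds.

(iii) The function $\cosh(y)e^{-y^2/2}$ is strictly decreasing in $|y|$. For $1\leq t\leq2$, the derivative in $t$ of $\cosh(ty)e^{-ty^2/2}$ is at most a constant times $\min\{y^2,1\}$. Hence there are $c_1,c_2>0$ such that
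\[
\cosh(ty)e^{-ty^2/2}\leq1+c_1(t-1)\min\{y^2,1\}-c_2\ind_{\{|y|>1\}},\qquad1\leq t\leq2 .
\]
Taking $y=\lambda X$ and using symmetry, we obtain for large $s$
\[
\kappa(\lambda)\geq1+\frac{c_2}{c_1}\delta(s)\geq1+c(\ln s)^{-\gamma}.
\]
For $\phi^2(x)=2\ln\ln x$, the integrand of $J(\phi)$ is therefore $O(s^{-1}\sqrt{\ln s}\,\exp\{-c(\ln s)^{1-\gamma}\})$, which is integrable in $s$. By (\ref{exact}), $W_n<\phi(n)$ eventually a.s., although the series in (\ref{test}) diverges. The same bound on $\kappa$ shows that the left side of (\ref{nsc}) tends to $0$.\hfill$\Box$

\medskip
\textbf{Proof of Theorem \ref{th4}.} Condition (A1) holds, and $N(\lambda)$ is of exact order $\lambda^{-\alpha}$. By monotone convergence, $F(t)/t\rightarrow-\infty$ as $t\downarrow0$. Since $c_+>0$ and $y-y^2/2>0$ on $(0,2)$, we have $F''\geq c>0$ on $(0,\infty)$. Hence $F$ has a unique positive zero $\kappa_0$, and $F'(\kappa_0)>0$.

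Integration by parts gives
\[
\E e^{t\zeta(\lambda)}-1=\E g_t(\lambda X)=\int_0^\infty\Big(g_t'(y)\P(X>y/\lambda)-g_t'(-y)\P(X<-y/\lambda)\Big)\,dy .
\]
For $t$ near $\kappa_0$ and $y>0$, we have
\[
\begin{array}{ll}
|g_t'(\pm y)|\leq c\,e^{-y}&\textrm{if }\alpha<1,\\[2pt]
|g_t'(\pm y)|\leq c\min\{y,1\}&\textrm{if }\alpha>1,\\[2pt]
|g_t'(y)-g_t'(-y)|\leq c\,ye^{-y}&\textrm{if }\alpha=1.
\end{array}
\]
In each case the bound multiplied by $y^{-\alpha}$ is integrable, and its integral over $(0,\sqrt\lambda)$ is at most a constant times a positive power of $\lambda$. Use (\ref{stable}) for $y\geq\sqrt\lambda$, and $\P(|X|>x)\leq cx^{-\alpha}$ for $y<\sqrt\lambda$. Uniformly for $t$ near $\kappa_0$, this gives
\[
\lambda^{-\alpha}\big(\E e^{t\zeta(\lambda)}-1\big)=F(t)+O\big(1/\ln\ln(1/\lambda)\big).
\]
Therefore $\kappa(\lambda)=\kappa_0+O(1/\ln\ln(1/\lambda))$. So (A3) holds, and Corollary \ref{cor2} gives (\ref{classical}). For $\kappa_0\phi^2(n)=2\ln\ln n+p\ln\ln\ln n$, the terms of the series are of order $n^{-1}(\ln n)^{-1}(\ln\ln n)^{(1-p)/2}$. The series diverges exactly when $p\leq3$.\hfill$\Box$

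\begin{thebibliography}{99}

\bibitem{CSW03} M. Cs\"org\H{o}, B. Szyszkowicz and Q. Wang, Darling--Erd\H{o}s theorem for self-normalized sums, Ann. Probab. 31 (2003) 676--692.

\bibitem{DE56} D. A. Darling and P. Erd\H{o}s, A limit theorem for the maximum of normalized sums of independent random variables, Duke Math. J. 23 (1956) 143--155.

\bibitem{PKL04} V. H. de la Pe\~na, M. J. Klass and T. L. Lai, Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws, Ann. Probab. 32 (2004) 1902--1933.

\bibitem{E89} U. Einmahl, The Darling--Erd\H{o}s theorem for sums of i.i.d.\ random variables, Probab. Theory Related Fields 82 (1989) 241--257.

\bibitem{E42} P. Erd\H{o}s, On the law of the iterated logarithm, Ann. of Math. 43 (1942) 419--436.

\bibitem{FGLS19} X. Fan, I. Grama, Q. Liu and Q.-M. Shao, Self-normalized Cram\'er type moderate deviations for martingales, Bernoulli 25 (2019) 2793--2823.

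\bibitem{FS23} X. Fan and Q.-M. Shao, Self-normalized Cram\'er type moderate deviations for martingales and applications, arXiv preprint, September 2023.

\bibitem{F46} W. Feller, The law of the iterated logarithm for identically distributed random variables, Ann. of Math. 47 (1946) 631--638.

\bibitem{GM98} E. Gin\'e and D. M. Mason, On the LIL for self-normalized sums of IID random variables, J. Theoret. Probab. 11 (1998) 351--370.

\bibitem{GK89} P. S. Griffin and J. D. Kuelbs, Self-normalized laws of the iterated logarithm, Ann. Probab. 17 (1989) 1571--1601.

\bibitem{GK91} P. S. Griffin and J. D. Kuelbs, Some extensions of the LIL via self-normalizations, Ann. Probab. 19 (1991) 380--395.

\bibitem{JSW03} B.-Y. Jing, Q.-M. Shao and Q. Wang, Self-normalized Cram\'er-type large deviations for independent random variables, Ann. Probab. 31 (2003) 2167--2215.

\bibitem{JSZ08} B.-Y. Jing, Q.-M. Shao and W. Zhou, Towards a universal self-normalized moderate deviation, Trans. Amer. Math. Soc. 360 (2008) 4263--4285.

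\bibitem{LLSSX26} X. Li, S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu, Necessary and sufficient conditions for the self-normalized central limit theorem for independent triangular arrays, arXiv:2611.08137, 2026.

\bibitem{LSSX26} S.-H. Liu, Q.-M. Shao, H. Shi and J.-Y. Xu, Sharp Cram\'er-type moderate deviation bounds for the self-normalized maximum of partial sums, arXiv:2610.21975, 2026.

\bibitem{P35} I. Petrovski, Zur ersten Randwertaufgabe der W\"armeleitungsgleichung, Compositio Math. 1 (1935) 383--419.

\bibitem{P87} W. E. Pruitt, The contribution to the sum of the summand of maximum modulus, Ann. Probab. 15 (1987) 885--896.

\bibitem{RS70} H. Robbins and D. Siegmund, Boundary crossing probabilities for the Wiener process and sample sums, Ann. Math. Statist. 41 (1970) 1410--1429.

\bibitem{SMT19} T. Sasai, K. Miyabe and A. Takemura, Erd\H{o}s--Feller--Kolmogorov--Petrowsky law of the iterated logarithm for self-normalized martingales: a game-theoretic approach, Ann. Probab. 47 (2019) 1136--1161.

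\bibitem{S97} Q.-M. Shao, Self-normalized large deviations, Ann. Probab. 25 (1997) 285--328.

\bibitem{SW13} Q.-M. Shao and Q. Wang, Self-normalized limit theorems: a survey, Probab. Surv. 10 (2013) 69--93.

\bibitem{W99} Q. Wang, Kolmogorov and Erd\H{o}s test for self-normalized sums, Statist. Probab. Lett. 42 (1999) 323--326.

\bibitem{W04} Q. Wang, On Darling--Erd\H{o}s type theorems for self-normalized sums, in: Asymptotic Methods in Stochastics, Fields Inst. Commun. 44, Amer. Math. Soc., 2004.

\end{thebibliography}

\end{document}
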